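# Sharp discrepancy bounds for random linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doron, Leonov, Mosheiff, Navas, Resch and Ribeiro proved two discrepancy theorems for random linear codes above capacity. We strengthen both. For the translates of one test, we show that mean load $O(q(b+1/\delta)/\tau^2)$ gives discrepancy $\tau$ with probability $1-\delta$ in codimension $b$. This improves Lund's bound $O_q(b/(\delta\tau^2))$ and is optimal in $b,\tau,\delta$ jointly. For exponentially large Fourier-concentrated families, we prove square-root cancellation near capacity, starting $\log_q n+O(1)$ dimensions above it. For combinatorial rectangles over prime fields, we raise the admissible field size from $n^{1/5-o(1)}$ to $n^{1/2-o(1)}$, and the exponent $1/2$ is optimal. For dense rectangles we remove the upper bound on the field size.

## 1. Introduction

A *density* is a function $f:\mathbb F_q^n\to[0,\infty)$ of mean $1$. A nonempty set $S$ has the density $f_S=q^n1_S/|S|$. For a linear code $C$ and a real function $f$, put
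$$P_Cf(z)=\mathbb E_{c\in C}f(z+c),\qquad \operatorname{disc}(C,f)=\max_z|P_Cf(z)-\mathbb Ef|.$$
Write $\operatorname{disc}(C,S)=\operatorname{disc}(C,f_S)$. Thus $\operatorname{disc}(C,S)\le\tau$ means that every translate of $S$ contains $(1\pm\tau)|C||S|/q^n$ codewords.

As in [D+], a *random linear code of dimension $k$* is the image of a uniform matrix $G\in\mathbb F_q^{n\times k}$, where $1\le k\le n$. For densities bounded by $B$, the *load* is $\mu=q^k/B$. For a set, with $B=q^n/|S|$, this is the mean number of codewords in a translate when $G$ has full rank. The number of dimensions above capacity is $\log_q\mu$.

Write $f=\sum_y\hat f(y)\chi_y$, where the $\chi_y$ are the additive characters. Norms of functions use the uniform probability measure. A density is *$\alpha$-concentrated* if $|\hat f(y)|\le\alpha^{\operatorname{wt}(y)}$ for all $y$. We have
$$P_Cf=\sum_{y\in C^\perp}\hat f(y)\chi_y,\qquad\text{hence}\qquad \operatorname{disc}(C,f)\ge|\hat f(y)|\quad(0\ne y\in C^\perp).\tag{1}$$
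For a random linear code, any $u$ linearly independent vectors all lie in $C^\perp$ with probability $q^{-ku}$.

### Previous results

**Translates.** The first main theorem of [D+] gives $\operatorname{disc}(C,f)\le\mu^{-1/12}$. Its probability bound is nontrivial only when $\log_q\mu\gtrsim\sqrt n$.

For sets, this is the two-sided linear hashing problem of Dhar and Dvir [DD]. The best bound is due to Lund [L], who uses a Furstenberg estimate of Kumar and Mon [KM]. For a uniform subspace of codimension $b$, he obtains discrepancy at most $\tau\le1$ with probability $1-\delta$ when
$$\mu\ge C_q\,\frac{b}{\delta\tau^2}.\tag{2}$$
For fixed $q,\tau,\delta$ this has the right order. He notes that his work does not establish the optimal dependence on $\tau$ or $\delta$, and does not cover weighted tests or families.

**Families.** The second main theorem of [D+] treats a family $\mathcal F$ of $\alpha$-concentrated densities. For fixed $q,\alpha$ and $\mu=q^{\eta n}$ with $\eta$ small, it gives discrepancy $\mu^{-\Theta(1/\log(1/\eta))}$. It requires $\log_q\mu\gtrsim\sqrt{n+\log_q|\mathcal F|}$. Its applications to rectangles $S_1\times\dots\times S_n$ and to secret sharing require $q\le n^{1/5-o(1)}$. I know of no later improvement for random linear codes.

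**Reed–Solomon codes.** Hwang, Maji, Shkredov and Ye [HMSY] proved one-bit leakage resilience at every positive rate for random evaluation points. Building on this, Sun and Wootters [SW, Theorem 1.13] proved discrepancy $e^{-\Omega(n)}$ for random Reed–Solomon codes of any positive rate, against all rectangles whose sides have constant density. Their theorem assumes $\log q=n^{\Omega(1)}$. They also treat arbitrary evaluation points in several ranges, including all rates above $1/2$.

### New results

**Theorem 1 (translates).** Let $C$ be a uniform $k$-dimensional subspace of $\mathbb F_q^n$, where $k\ge1$ and $b=n-k\ge1$. Let $f$ be a real function with variance $\sigma^2$ and $\|f-\mathbb Ef\|_\infty\le M$. For $0<\delta<1$, with probability at least $1-\delta$,
$$\operatorname{disc}(C,f)\le85\sigma\sqrt H+448MH,\qquad H=q^{1-k}(b+2/\delta).$$
In particular, a density has discrepancy at most $\tau\le1$ with probability at least $1-\delta$ whenever
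$$\mu\ge10^4\,\frac{q\,(b+2/\delta)}{\tau^2}.\tag{3}$$
The same holds in the generator-matrix model with $n$ in place of $b$.

The product $b/\delta$ in (2) has become a sum. For example, load $O(qb/\tau^2)$ now gives failure probability $1/b$ instead of a constant. For each fixed $q$, condition (3) is optimal up to a constant factor, even for sets (Proposition 15).

**Theorem 2 (families).** Fix a prime power $q$ and $\alpha,\beta\in(0,1)$. There is a constant $A$ such that the following holds for $n\ge A$. Let $\mathcal F$ be a finite family of $\alpha$-concentrated densities bounded by $q^{\beta n}$, and suppose $\mu=q^{k-\beta n}\ge n$. With probability at least $1-2q^{-k/2}$, a random linear code of dimension $k$ satisfies
$$\max_{f\in\mathcal F}\operatorname{disc}(C,f)\le A\,|\mathcal F|^{A/n}\left(\sqrt{n/\mu}+e^{-n/A}\right).$$

For $|\mathcal F|=e^{O(n)}$, the required distance above capacity drops from $\Omega(\sqrt n)$ dimensions to $\log_qn+O(1)$. For small constant $\eta$, the discrepancy becomes $\mu^{-1/2+o(1)}$. Section 6 shows that both terms, and a factor $|\mathcal F|^{\Omega(1/n)}$, are necessary. The improvement concerns rates near capacity: I do not optimize $A$, so for large $\eta$ the explicit exponent in [D+] may be better.

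**Theorem 3 (rectangles).** Let $q$ be prime, $2\le\ell<q$, and $\beta=1-\log_q\ell$. Suppose $n\ge10^6q^2\ln^3q$ and $\mu=q^{k-\beta n}\ge n$. With probability at least $1-2q^{-k/2}$, a random linear code of dimension $k$ satisfies
$$\operatorname{disc}(C,S)\le e^{1300\,\ell\ln^2q}\sqrt{n/\mu}+\exp\left(-\frac{\beta\ell^2n}{320q^2}\right)$$
for every rectangle $S$ whose sides all have size $\ell$.

At any constant rate gap, this bound is $o(1)$ throughout the stated range. If $q\ge c\sqrt n$ and $\ell=2$, no proper linear code has discrepancy $o(1)$ (Section 6).

**Theorem 4 (dense rectangles).** Fix $R,\rho\in(0,1)$. There are $c,q_0,n_0>0$ such that the following holds for all $n\ge n_0$ and **every** prime $q\ge q_0$. With probability at least $1-3q^{-Rn/2}$, a random linear code of dimension $k\ge Rn$ satisfies $\operatorname{disc}(C,S)\le e^{-cn}$ for every rectangle with $|S|\ge(\rho q)^n$.

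In Massey's secret sharing scheme, the shares of a secret $s$ are uniform on $sv+C$, where $v$ is a public random vector.

**Corollary 5.** Fix $R\in(0,1)$ and $m\ge1$. Over every prime field of size $q\ge q_0(R,m)$, the Massey scheme of a random linear code of rate $R$ is, with probability $1-q^{-\Omega(n)}$, resilient to arbitrary $m$-bit leakage from each share, with error $e^{-\Omega(n)}$.

*Proof.* Apply Theorem 4 with $\rho=4^{-m}$. The leakage partitions $\mathbb F_q^n$ into at most $2^{mn}$ rectangles. Those of size below $(\rho q)^n$ have total uniform measure at most $2^{-mn}$. So the leakage from any coset of $C$ is within statistical distance $2^{-mn}+e^{-cn}$ of the leakage from a uniform vector. ∎

## 2. Proof of Theorem 1

We start from the method of multiplicities for flats [DKSS, KLSS, KM], which Yuan and Zhu [YZ] also use with weights. The usual argument constructs one polynomial and averages its multiplicity over all directions. We instead constrain the leading monomial of every interpolating polynomial and count the excluded monomials. Refined monomial counts also appear in the Kakeya bound of Bukh and Chao [BC].

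**Proposition 6.** Let $k,b\ge1$, and let $g:\mathbb F_q^k\times\mathbb F_q^b\to\mathbb R$ have mean zero. For a uniform linear map $L:\mathbb F_q^k\to\mathbb F_q^b$, put
$$Z(L)=\max_z\mathbb E_y\,g(y,Ly+z).$$
If $\Pr(Z\ge\tau)\ge\delta>0$, then for every $\theta>0$,
$$\theta\tau\le4\ln\mathbb Ee^{\theta g}+448\,q^{1-k}(b+1/\delta).$$

In this section $n=k+b$ and $Q=q^k$. We use variables $Y=(Y_1,\dots,Y_k)$ and $X=(X_1,\dots,X_b)$. Let $\mathcal L$ be the set of the $Q$ linear forms in $Y$, viewed inside the field $\mathbb K=\mathbb F_q(Y)$. We identify a map $L$ with the point $LY\in\mathcal L^b$.

We need three facts from [DKSS].

- A Hasse derivative of order $j$ lowers multiplicities by at most $j$.
- Affine substitutions do not lower multiplicities.
- The multiplicities of a nonzero $k$-variate polynomial of degree $D$ at the points of $\mathbb F_q^k$ sum to at most $Dq^{k-1}$.

**Lemma 7.** Let $0\ne P\in\mathbb F_q[Y,X]$ have degree $D$ and top homogeneous part $P_D$. Suppose its average multiplicity on a flat $\{(y,Ly+z):y\in\mathbb F_q^k\}$ is at least $w$. Then $P_D$, viewed in $\mathbb K[X]$, has multiplicity at least $(qw-D)/(q-1)$ at $LY$.

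*Proof.* Call this multiplicity $j$. Choose a Hasse derivative $\partial$ of order $j$ in $X$ with $(\partial P_D)(Y,LY)\ne0$. Then $(\partial P)(Y,LY+z)$ is nonzero of degree $D-j$. Its average multiplicity on $\mathbb F_q^k$ is at least $w-j$. Hence $q(w-j)\le D-j$. ∎

The next lemma is a multiplicity version of the lex game [FRR]. A *down-set* is a set closed under decreasing coordinates. Order the monomials in $X$ lexicographically, with $X_b\succ\dots\succ X_1$.

**Lemma 8.** For every $\mathcal A\subseteq\mathcal L^b$ there is a down-set $\mathcal A^\downarrow\subseteq\{1,\dots,Q\}^b$ of size $|\mathcal A|$ with the following property. If $0\ne F\in\mathbb K[X]$ has leading monomial $X^d$ and has multiplicity at least $j$ at every point of $\mathcal A$, then
$$\sum_{i=1}^b d_i/a_i\ge j\qquad\text{for all }a\in\mathcal A^\downarrow.$$

*Proof.* We use induction on $b$. For $b=0$ take $\mathcal A^\downarrow=\mathcal A$, noting that a nonzero constant has multiplicity zero.

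For $b\ge1$, let $\mathcal A_t=\{v:(t,v)\in\mathcal A\}$. Put $(a_1,a')$ in $\mathcal A^\downarrow$ if $a'\in\mathcal A_t^\downarrow$ for at least $a_1$ values of $t$. This is a down-set of size $\sum_t|\mathcal A_t^\downarrow|=|\mathcal A|$.

Fix such a point $(a_1,a')$. Write $X=(X_1,X')$ and $d=(d_1,d')$. The coefficient of $X'^{d'}$ in $F$ is a polynomial in $X_1$ of degree $d_1$. At one of the $a_1$ values $t$, it has multiplicity $u\le d_1/a_1$. Take the $u$-th Hasse derivative of $F$ in $X_1$ and substitute $X_1=t$. The result has leading monomial $X'^{d'}$ and multiplicity at least $j-u$ on $\mathcal A_t$. By induction, $\sum_{i\ge2}d_i/a_i\ge j-u$. ∎

The sum $b+1/\delta$ comes from the following lemma.

**Lemma 9.** Let $\Omega\subseteq(0,1]^b$ be a down-set of volume $\delta>0$ that is a finite union of boxes. Let $\xi_1,\dots,\xi_b$ be independent exponential variables of mean $1$. With probability at least $1/2$, some $t\in\Omega$ satisfies
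$$\sum_i\xi_i/t_i\le14(b+4/\delta).$$

*Proof.* Let $V_i(t_1,\dots,t_i)$ be the volume of the section of $\Omega$ with these first $i$ coordinates. Under Lebesgue measure, $(V_i)$ is a martingale with $V_0=\delta$ and $V_b=1_\Omega$.

Sample $t$ uniformly from $\Omega$. Given $t_{<i}$, the coordinate $t_i$ has the nonincreasing density $p_i=V_i/V_{i-1}$. Let $F_i$ be its conditional distribution function, and set $\xi_i=-\ln(1-F_i(t_i))$. These variables are independent exponentials of mean $1$ (the Knothe–Rosenblatt coupling).

Write
$$\frac{\xi_i}{t_i}=\frac{-\ln(1-F_i(t_i))}{F_i(t_i)}\cdot\frac{F_i(t_i)}{t_i}.$$
The first factor is nondecreasing in $t_i$ and has conditional mean $\pi^2/6$. The second is nonincreasing, since $F_i$ is concave. Chebyshev's association inequality, Cauchy–Schwarz and Hardy's inequality give
$$\mathbb E[\xi_i/t_i\mid t_{<i}]\le\frac{\pi^2}6\int_0^1p_i(x)\frac{F_i(x)}x\,dx\le\frac{\pi^2}3\int_0^1p_i^2.$$

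Let $I_i$ be the indicator of $V_{i-1}\ge\delta/4$. The prefix $t_{<i}$ has density $V_{i-1}/\delta$. By orthogonality of martingale differences,
$$\mathbb E\sum_iI_i\left(\int_0^1p_i^2-1\right)=\sum_i\int_{(0,1]^b} I_i\,\frac{(V_i-V_{i-1})^2}{\delta V_{i-1}}\le\frac4{\delta^2}\operatorname{Var}(1_\Omega)\le\frac4\delta.$$
So $\sum_iI_i\xi_i/t_i$ has mean at most $(\pi^2/3)(b+4/\delta)$. It exceeds $14(b+4/\delta)$ with probability less than $1/4$.

Finally, stop the martingale when it first falls below $\delta/4$. The part of $\Omega$ on which this happens has volume at most $\delta/4$. Hence all the $I_i$ equal $1$ with probability at least $3/4$. ∎

*Proof of Proposition 6.* Let $\mathcal A=\{L:Z(L)\ge\tau\}$. For large $N$, let $\mathcal I$ be the space of polynomials with multiplicity at least $m(v)=\lceil Ne^{\theta g(v)/n}\rceil$ at every $v\in\mathbb F_q^n$. Its codimension is at most
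$$\sum_v\binom{m(v)+n-1}{n}=(1+o(1))\frac{(qN)^n}{n!}\,\mathbb Ee^{\theta g}\qquad(N\to\infty).\tag{4}$$

Let $0\ne P\in\mathcal I$. Among its monomials of top degree, choose one whose $X$-part is lexicographically largest. Call its exponent vector $d\in\mathbb Z_{\ge0}^n$, listing the $X$-exponents first, and let $|d|$ be its degree.

By Jensen's inequality, for each $L\in\mathcal A$ the function $m$ has average at least $Ne^{\theta\tau/n}$ on some flat $\{(y,Ly+z)\}$. Lemmas 7 and 8 give
$$|d|+(q-1)\sum_{i\le b}\frac{d_i}{a_i}\ge qNe^{\theta\tau/n}\qquad(a\in\mathcal A^\downarrow).\tag{5}$$
Since $\mathbb Eg=0$, every $L$ has $Z(L)\ge0$. The same argument, applied to all of $\mathcal L^b$, gives
$$|d|+(q-1)\sum_{i\le b}\frac{d_i}{Q}\ge qN.\tag{6}$$

So the monomials violating (5) or (6) span a space that meets $\mathcal I$ only in $0$. Their number is therefore at most (4). Their exponents are the lattice points in the $qN$-fold dilate of a fixed finite union of simplices. In the direction $\omega$, where $\omega_i\ge0$ and $\sum_{i\le n}\omega_i=1$, this union has radius
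$$\mathcal R(\omega)=\max\left\{\frac1{1+(q-1)\sum_{i\le b}\omega_i/Q},\ \max_{a\in\mathcal A^\downarrow}\frac{e^{\theta\tau/n}}{1+(q-1)\sum_{i\le b}\omega_i/a_i}\right\}.$$
Its volume is $\mathbb E\mathcal R(\omega)^n/n!$, with $\omega$ uniform on the simplex. Letting $N\to\infty$ and applying Jensen's inequality, we obtain
$$\mathbb E\,[n\ln\mathcal R(\omega)]\le\ln\mathbb Ee^{\theta g}.\tag{7}$$

Represent $\omega_i=\xi_i/\Sigma$, where $\xi_1,\dots,\xi_n$ are independent exponentials of mean $1$ and $\Sigma$ is their sum. Since $\mathbb E[n/\Sigma]=n/(n-1)\le2$, we have $n/\Sigma\le8$ with probability at least $3/4$.

Apply Lemma 9 to the union of the boxes $\prod_i((a_i-1)/Q,a_i/Q]$ over $a\in\mathcal A^\downarrow$. This down-set has volume at least $\delta$. We obtain an event $\mathcal E$ of probability at least $1/4$ on which some $a\in\mathcal A^\downarrow$ satisfies
$$n\sum_{i\le b}\omega_iQ/a_i\le112(b+4/\delta).$$

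Put $\kappa=(q-1)/Q$. On $\mathcal E$ we have $n\ln\mathcal R\ge\theta\tau-112\kappa(b+4/\delta)$. Everywhere we have $n\ln\mathcal R\ge-\kappa n\sum_{i\le b}\omega_i$, and this nonpositive lower bound has mean $-\kappa b$. Thus (7) gives
$$\Pr(\mathcal E)\bigl(\theta\tau-112\kappa(b+4/\delta)\bigr)\le\ln\mathbb Ee^{\theta g}+\kappa b.$$
The right side is nonnegative, so $\theta\tau\le4\ln\mathbb Ee^{\theta g}+\kappa(116b+448/\delta)$. ∎

*Proof of Theorem 1.* We may assume $\sigma>0$. Suppose $g$ has mean zero, variance $\sigma^2$ and $|g|\le M$. Let $\tau_*$ be the largest number with $\Pr(Z\ge\tau_*)\ge\delta/2$. Then $\Pr(Z>\tau_*)<\delta/2$.

For $\theta\le1/M$ we have $\ln\mathbb Ee^{\theta g}\le\theta^2\sigma^2$. Proposition 6 gives $\tau_*\le4\theta\sigma^2+448H/\theta$. Taking $\theta=\min\{1/M,\sqrt{112H}/\sigma\}$ yields
$$\tau_*\le85\sigma\sqrt H+448MH.$$
Applying this to both $g$ and $-g$ proves the claimed bound when the code is the graph of $L$.

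A uniform subspace is the image of that graph under an independent uniform $\phi\in GL_n(\mathbb F_q)$. Condition on $\phi$ and take $g=f\circ\phi-\mathbb Ef$. For the generator-matrix model, take $L=G$ and $g(y,x)=f(x)-\mathbb Ef$ on $\mathbb F_q^k\times\mathbb F_q^n$.

Finally, for a density bounded by $B$ we have $\sigma^2\le B$ and may take $M=B$. Condition (3) says that $BH\le10^{-4}\tau^2$, which makes the bound less than $\tau$. ∎

## 3. A moment inequality

Theorems 2–4 rest on the following bound. It applies to moments of order proportional to $n$, once the large Fourier coefficients are removed.

**Proposition 10.** Let $f\le B$ be a density, let $0<\varepsilon<1$, and let $r\ge2$ be even. Suppose
$$\sum_y|\hat f(y)|^3\le\varepsilon^2q^{-10r}B.\tag{8}$$
Write $f=h+g$, where $h=\sum_{|\hat f(y)|>\varepsilon}\hat f(y)\chi_y$. Put $\mu=q^k/B$ and $\nu=q^2r/\mu$. For a random linear code $C$ of dimension $k$ and an independent uniform $z$,
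$$\bigl(\mathbb E\,|P_Cg(z)|^r\bigr)^{1/r}\le27\max\{\sqrt\nu,\nu,\sqrt\varepsilon\}.$$

Suppose every member of a finite family $\mathcal F$ satisfies these hypotheses with the same parameters. Apply Markov's inequality to the sum of $|P_Cg(z)|^r$ over all $f$ and $z$. With probability at least $1-q^{-n}$,
$$\max_{f\in\mathcal F}\|P_Cg\|_\infty\le27\,(q^{2n}|\mathcal F|)^{1/r}\max\{\sqrt\nu,\nu,\sqrt\varepsilon\}.\tag{9}$$

To prove the proposition, put $\zeta=q^{-10r}$. The functions $g,h$ are real, and (8) gives
$$\sum_y|\hat h(y)|\le\zeta B,\qquad|\hat h|\le1,\qquad|\hat g|\le\varepsilon,\qquad\|g\|_2^2\le B,\qquad\|g\|_\infty\le2B.$$

For a subspace $T\le\mathbb F_q^r$, let $\operatorname{Sol}(T)$ consist of the tuples $(x_1,\dots,x_r)\in(\mathbb F_q^n)^r$ with $\sum_ia_ix_i=0$ for every $a\in T$. Define
$$\Lambda_T=\mathbb E_{x\in\operatorname{Sol}(T)}\prod_ig(x_i).$$

We have $P_Cg(z)=\mathbb E_vg(z+Gv)$. For fixed $v_1,\dots,v_r\in\mathbb F_q^k$, the tuple $(z+Gv_i)_i$ is uniform on $\operatorname{Sol}(T)$, where
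$$T=\Bigl\{a:\sum_i a_i=0,\ \sum_i a_iv_i=0\Bigr\}.$$
When the $v_i$ are independent and uniform, a given $T$ arises with probability at most $q^{-k\dim T}$. Therefore
$$\mathbb E\,(P_Cg(z))^r\le\sum_Tq^{-k\dim T}|\Lambda_T|.\tag{10}$$

For $E\subseteq[r]$, let $T_E\le\mathbb F_q^E$ consist of the vectors of $T$ supported on $E$. Let $T^E$ be the projection of $T$ to the coordinates outside $E$. The dimensions of $T_E$ and $T^E$ add up to $\dim T$.

If $x$ is uniform on $\operatorname{Sol}(T)$, then $x_E$ is uniform on $\operatorname{Sol}(T_E)$. Given $x_E$, the remaining variables are uniform on a coset of $\operatorname{Sol}(T^E)$. Fourier expansion shows that, for any function $\psi$,
$$\Bigl|\mathbb E\Bigl[\prod_{i\notin E}\psi(x_i)\Bigm|x_E\Bigr]\Bigr|\le\sum_{y\in T^E\otimes\mathbb F_q^n}\ \prod_{i\notin E}|\hat\psi(y_i)|.\tag{11}$$
An *information set* of a subspace is a set of coordinates onto which it projects bijectively. In the sum in (11), the $y_i$ indexed by an information set of $T^E$ range freely and determine the others.

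**Lemma 11.** If $\dim T=t$, then $|\Lambda_T|\le2^rB^t\varepsilon^{\max(r-2t,0)}$.

*Proof.* Consider the matroid of the coordinate functionals on $T^\perp$. Its rank function is $\operatorname{rk}E=|E|-\dim T_E$. We use two theorems of Edmonds [E] about a matroid with ground set $U$.

- It has two disjoint bases if $|U\setminus U'|\ge2(\operatorname{rk}U-\operatorname{rk}U')$ for all $U'\subseteq U$.
- It is covered by two bases if $|U'|\le2\operatorname{rk}U'$ for all $U'\subseteq U$.

Choose $E$ maximizing $|E|-2\operatorname{rk}E$. By maximality, the restriction to $E$ satisfies the first condition, and the contraction by $E$ satisfies the second.

The variables indexed by a basis of $E$ are independent and uniform. Apply Cauchy–Schwarz to two disjoint bases of $E$, and bound the other factors by $2B$. This gives
$$\mathbb E\prod_{i\in E}|g(x_i)|\le B^{\operatorname{rk}E}(2B)^{|E|-2\operatorname{rk}E}\le2^rB^{\dim T_E}.$$

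The complements of two bases covering the contraction are disjoint information sets of $T^E$. Apply Cauchy–Schwarz and Parseval to these sets in (11), with $\psi=g$, and bound the other factors by $\varepsilon$. The result is at most $B^{\dim T^E}\varepsilon^p$, where
$$0\le p=r-|E|-2\dim T^E=r-2t+(|E|-2\operatorname{rk}E).$$
The last bracket is nonnegative. Multiplying the two bounds proves the lemma. ∎

There are about $q^{t(r-t)}$ subspaces of dimension $t$, so we need a further saving for most of them. Define the *complexity* $\operatorname{cx}(T)$ to be the least integer $u\ge0$ for which there exist

- a set $K\subseteq[r]$ with $|K|\le3u$, and
- a basis of $T$ in which all but at most $u$ vectors have at most two nonzero entries outside $K$.

The number of $t$-dimensional subspaces of complexity $u$ is at most
$$(2e)^r(q^2r)^tq^{4ur}.\tag{12}$$
Indeed, there are at most $2^r$ choices for $K$ and at most $q^{ur}$ for the exceptional vectors. The other basis vectors form a set of size $j\le t$, chosen from at most $q^{2+3u}r^2$ candidates. The number of such sets is at most $\sum_{j\le t}(q^{2+3u}r^2)^j/j!\le e^r(q^{2+3u}r)^t$.

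The next lemma develops an idea used below capacity in [GHK, DMRR]: a linear combination of two random points of the test set rarely returns to the set.

**Lemma 12.** If $\dim T=t$, then $|\Lambda_T|\le2^rB^t\zeta^{\operatorname{cx}(T)}$.

*Proof.* Expand each factor as $g=f-h$. Consider the term with $f$ on $E$ and $h$ outside $E$, and put $t_1=\dim T^E$. Using one information set in (11), the conditional expectation of the product of the $h$'s has absolute value at most $(\zeta B)^{t_1}$.

Choose free variables $(x_j)_{j\in I}$ for $\operatorname{Sol}(T_E)$. The other $t-t_1$ variables are
$$x_i=\sum_{j\in I}\mathsf A_{ij}x_j\qquad(i\in E\setminus I).$$
Choose a row set $J_0$ and disjoint column sets $J_1,J_2$, all of the same size $s\ge0$, so that both $\mathsf A_1=\mathsf A[J_0,J_1]$ and $\mathsf A_2=\mathsf A[J_0,J_2]$ are invertible. Take $s$ as large as possible.

Put $F=f^{\otimes s}$. For any fixed $w$, Fourier expansion and Hölder's inequality give
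$$\mathbb E_{x,x'}F(x)F(x')F(\mathsf A_1x+\mathsf A_2x'+w)\le\sum_y|\hat F(y)\hat F(-\mathsf A_1^{\mathsf T}y)\hat F(-\mathsf A_2^{\mathsf T}y)|\le\sum_y|\hat F(y)|^3\le(\zeta B)^s.$$
In $\mathbb E\prod_{i\in E}f(x_i)$, bound the factors outside $I\cup J_0$ by $B$. Integrate over $J_1\cup J_2$ using the last display. Then integrate the remaining free variables using $\mathbb Ef=1$. The result is at most $B^{t-t_1}\zeta^s$. So our term has absolute value at most $B^t\zeta^{s+t_1}$.

It remains to show that $\operatorname{cx}(T)\le s+t_1$. Put $K=J_0\cup J_1\cup J_2$, and take a row $i\notin J_0$. For $m=1,2$, subtract from row $i$ the combination of rows in $J_0$ that makes it vanish on $J_m$. Call the result $w^{(m)}$. For $j\in I\setminus K$, the matrix $\mathsf A[J_0\cup\{i\},J_m\cup\{j\}]$ is invertible exactly when $w^{(m)}_j\ne0$.

If both $w^{(1)}$ and $w^{(2)}$ had at least two nonzero entries in $I\setminus K$, we could choose distinct new columns and increase $s$. So one of them has at most one. The corresponding relation in $T_E$ then has at most two nonzero entries outside $K$, one of them at $i$.

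These relations, together with the $s$ relations given by the rows in $J_0$, form a basis of $T_E$. Adding $t_1$ vectors extends it to a basis of $T$. Hence $\operatorname{cx}(T)\le s+t_1$. Summing over the $2^r$ sets $E$ finishes the proof. ∎

*Proof of Proposition 10.* Bound $|\Lambda_T|$ by the geometric mean of the bounds in Lemmas 11 and 12. Since $\zeta^{u/2}=q^{-5ur}$, (10) and (12) give
$$\mathbb E\,(P_Cg(z))^r\le(4e)^r\sum_{u\ge0}q^{-ur}\sum_{t=0}^r\nu^t\varepsilon^{\max(r-2t,0)/2}\le2(r+1)(4e)^r\max\{\sqrt\nu,\nu,\sqrt\varepsilon\}^r.$$
Finally, $4e(2r+2)^{1/r}\le4e\sqrt6<27$. ∎

## 4. Proofs of Theorems 2 and 3

If $|\hat f(y)|\le\varepsilon$ for all nonzero $y\in C^\perp$, then $P_Ch=1$ by (1). In that case (9) bounds $\operatorname{disc}(C,f)$ itself.

*Proof of Theorem 2.* Put $B=q^{\beta n}$. Choose $\gamma=\gamma(q,\beta)>0$ so that at most $\sqrt B$ vectors have weight at most $\gamma n$. Except with probability $\sqrt B\,q^{-k}\le q^{-k/2}$, every nonzero dual codeword has weight greater than $\gamma n$.

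Let $c=\min\{\tfrac12\beta\ln q,\ \gamma\ln(1/\alpha)\}$. Splitting by weight and using Parseval, every $f\in\mathcal F$ satisfies
$$\sum_y|\hat f(y)|^3\le\sqrt B+\alpha^{\gamma n}B\le2e^{-cn}B.$$
Take $\varepsilon=e^{-cn/4}$, and let $r$ be the largest even integer with $2q^{10r}\le e^{cn/2}$. For large $n$ we have $r=\Theta(n)$, condition (8) holds, and $\alpha^{\gamma n}\le\varepsilon$. Since $\mu\ge n$, both $\sqrt\nu$ and $\nu$ are $O(\sqrt{n/\mu})$. Now apply (9). ∎

**Lemma 13.** Let $q$ be prime, and let $S\subseteq\mathbb F_q$ have size $\ell=\rho q\ge2$. Then
$$\max_{y\ne0}|\hat f_S(y)|\le e^{-\rho^2/4},\qquad\sum_y|\hat f_S(y)|^3\le\rho^{-1}e^{-(1-\rho)/8}.$$

*Proof.* Fix $y\ne0$ and $x'\in S$. As $x$ ranges over $S$, the least absolute residues of $y(x-x')$ are $\ell$ distinct integers. Their mean square is at least $(\ell^2-1)/12$. Hence
$$1-|\hat f_S(y)|^2=2\,\mathbb E_{x,x'\in S}\sin^2\frac{\pi y(x-x')}q\ge\frac{8(\ell^2-1)}{12q^2}\ge\frac{\rho^2}2.$$

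For the second bound, let $N(x)$ count the ordered pairs in $S^2$ with sum $x$. Pollard's theorem [P] states that $\sum_x\min(N(x),j)\ge j\min(q,2\ell-j)$ for $1\le j\le\ell$. For integers $0\le N\le\ell$ we have the identity
$$N(\ell-N)=2\sum_{j=1}^\ell\bigl(\min(N,j)-Nj/\ell\bigr).$$
Summing over $x$ gives
$$\ell^3-\sum_xN(x)^2\ge2\sum_{j=1}^\ell j\min(q-\ell,\ell-j)\ge2(1-\rho)\sum_{j=1}^\ell j(\ell-j)\ge\frac{(1-\rho)\ell^3}4.$$
Thus $\sum|\hat f_S|^4=q\ell^{-4}\sum_xN(x)^2\le\rho^{-1}e^{-(1-\rho)/4}$. Combine this with $\sum|\hat f_S|^2=\rho^{-1}$ by Cauchy–Schwarz. ∎

*Proof of Theorem 3.* Put $\rho=\ell/q$ and $B=\rho^{-n}=q^{\beta n}$. Since $q\ge3$,
$$\beta\ge\frac{1-\rho}{\ln q}\ge q^{-2},\qquad\beta\rho^2\le1-\rho,\qquad1\le\min(\ell,q-\ell)\le2\ell(1-\rho).$$

At most $(20eq/\beta)^{\beta n/20}\le\sqrt B$ vectors have weight at most $\beta n/20$. So, except with probability $q^{-k/2}$, the dual distance exceeds $\beta n/20$. On this event Lemma 13 gives, for all our rectangles,
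$$|\hat f_S(y)|\le\varepsilon:=e^{-\beta\rho^2n/80}\qquad(0\ne y\in C^\perp).$$

Let $r$ be the largest even integer at most $(1-\rho)n/(100\ln q)$. The hypothesis on $n$ ensures $r\ge(1-\rho)n/(200\ln q)$. Condition (8) holds because
$$\sum_y|\hat f_S(y)|^3\le e^{-(1-\rho)n/8}B\le\varepsilon^2q^{-10r}B.$$

The family has $\binom q\ell^n$ members, so $q^{2n}|\mathcal F|\le q^{6\ell(1-\rho)n}$. By (9), the discrepancy is at most
$$27q^2e^{1200\,\ell\ln^2q}\bigl(\sqrt{n/\mu}+\sqrt\varepsilon\bigr)\le e^{1300\,\ell\ln^2q}\bigl(\sqrt{n/\mu}+e^{-\beta\rho^2n/160}\bigr).$$
Finally, $\beta\ell\ge1/(2\ln q)$, so the hypothesis on $n$ gives $\beta\rho^2n/320\ge1300\,\ell\ln^2q$. ∎

## 5. Proof of Theorem 4

For large $q$, the $2^{qn}$ rectangles are too many for (9). We approximate their sides in a Gowers norm and apply (9) only to the approximations. Gowers norms were already used for leakage resilience in [SW]. For a real function $\psi$ on a finite abelian group,
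$$\|\psi\|_{U^s}^{2^s}=\mathbb E_{x,h_1,\dots,h_s}\prod_{\omega\in\{0,1\}^s}\psi\Bigl(x+\sum_j\omega_jh_j\Bigr).$$

**Lemma 14.** For $s\ge2$ and $\eta>0$ there is $K\ge1$ with the following property. For every prime $q$ there is a family $\mathcal H$ of at most $q^K$ subsets of $\mathbb F_q$ such that every $S\subseteq\mathbb F_q$ has some $S'\in\mathcal H$ with $|S'|=|S|$ and $\|1_S-1_{S'}\|_{U^s}\le\eta$.

*Proof.* All constants here depend only on $s$ and $\eta$. We use the inverse theorem of Green, Tao and Ziegler [GTZ]. It provides $a>0$ and a finite list of nilmanifolds $G/\Gamma$, with $G$ connected and simply connected, such that the following holds. If $\psi:\mathbb F_q\to[-1,1]$ has $\|\psi\|_{U^s}>\eta/2$, then
$$\mathbb E_{0\le x<q}\,\psi(x)1_I(x)F(p(x)\Gamma)\ge2a$$
for some interval $I$, some $G/\Gamma$ on the list, some polynomial sequence $p$ in $G$, and some $F:G/\Gamma\to[-1,1]$ of bounded Lipschitz constant. (The theorem is stated in [GTZ] for intervals of integers. To pass to $\mathbb F_q$, split it into at most three intervals of length at most $q/2$. For functions supported on such an interval, the two Gowers norms are comparable.)

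These test functions can be approximated uniformly by $q^{O(1)}$ functions. This is a standard count (compare [A]), and we recall the argument. Let $G=G_0=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Polynomial sequences form a group, and each has an expansion
$$p(x)=g_0g_1^{\binom x1}\cdots g_d^{\binom xd},\qquad g_i\in G_i,$$
where $d$ is the step of $G$. Right multiplication by $\gamma_i^{\binom xi}$, with $\gamma_i\in\Gamma\cap G_i$, preserves $p(x)\Gamma$ and $g_0,\dots,g_{i-1}$. It replaces $g_i$ by $g_i\gamma_i$. Doing this for $i=0,\dots,d$ puts all the coefficients in a fixed compact set.

Group operations are polynomial in exponential coordinates. So rounding the coefficients to a sufficiently fine grid of mesh $q^{-O(1)}$ changes $F(p(x)\Gamma)$ by at most $a/2$ for $0\le x<q$. By Arzelà–Ascoli, $F$ can be rounded within $a/2$ to a fixed finite set of functions. We obtain a set $\Phi$ of $q^{O(1)}$ functions $\mathbb F_q\to[-1,1]$ such that every $\psi$ as above has $\mathbb E\psi\phi\ge a$ for some $\phi\in\Phi$.

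Given $S$, start with $w=0$. While $\|1_S-w\|_{U^s}>\eta/2$, choose such a $\phi$ for $\psi=1_S-w$, and replace $w$ by the truncation of $w+a\phi$ to $[0,1]$. Each step decreases $\|1_S-w\|_2^2$ by at least $a^2$. So there are at most $a^{-2}$ steps, and $q^{O(1)}$ possible final functions $w$. Let $\mathcal H$ contain one set for each pair $(w,|S|)$ that occurs. ∎

*Proof of Theorem 4.* Put
$$\theta=\rho^{16/R},\qquad q_0=\max\{2/\theta,\,2^{4/R}\},\qquad c_1=R\theta^2/64.$$
Choose $0<\gamma\le R/16$ with $(2e/\gamma)^\gamma\le e^{c_1/2}$. Let $s=\lceil1/\gamma\rceil$ and $\eta=(\rho/4)^{1/\gamma}$, and take $\mathcal H,K$ from Lemma 14. Below, $n$ is large in terms of $R$ and $\rho$ only.

Except with probability $2^nq^{Rn/4-k}\le q^{-Rn/2}$, the dual distance of $C$ exceeds $Rn/4$.

**Step 1: a family of size $q^{O(n)}$.** Take any rectangle of size at least $(\rho q)^n$ with all sides in $\mathcal H$. Replace at most $\gamma n$ of its sides by arbitrary singletons. Let $\mathcal F$ consist of the densities of all rectangles obtained in this way. Then $|\mathcal F|\le q^{(K+1)n}$, and every $f\in\mathcal F$ satisfies
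$$\sum_y|\hat f(y)|^2\le\|f\|_\infty\le\rho^{-n}q^{\gamma n}\le q^{Rn/8}.$$
Call a side *wide* if it has at least $\theta q$ elements. Each of these rectangles has at most $Rn/16+\gamma n\le Rn/8$ sides that are not wide.

Take $B=q^{Rn/2}$ and $\varepsilon=q^{-Rn/16}$, and let $r$ be the largest even integer at most $Rn/40$. Then (8) holds, and $\nu\le\varepsilon$. By (9), except with probability $q^{-n}$, all the decompositions $f=h+g$ satisfy
$$\|P_Cg\|_\infty\le27q^{80(K+3)/R}q^{-Rn/32}\le q^{-Rn/40}.$$

We next bound $P_Ch-1$. By Parseval, the set $Y_f=\{y:|\hat f(y)|>\varepsilon\}$ has at most $q^{Rn/4}$ elements. Put $u=\lceil2(K+2)/R\rceil$. The probability that some $Y_f\cap C^\perp$ contains $u$ independent vectors is at most
$$|\mathcal F|\,q^{(Rn/4-k)u}\le q^{-n}.$$

Assume from now on that none of the three bad events occurs. Fix $f=f_1\otimes\dots\otimes f_n\in\mathcal F$, and let $W=\operatorname{span}(Y_f\cap C^\perp)$. Then $\dim W<u$, and every nonzero vector of $W$ has more than $Rn/8$ nonzero entries at wide sides. So $W$ has an information set among the wide sides, and a second one among the remaining wide sides.

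Apply Cauchy–Schwarz to these two information sets, using $\|f_i\|_2^2\le1/\theta$. Apply Lemma 13 to the other wide sides. This gives
$$\|P_Ch-1\|_\infty\le\sum_{0\ne y\in W}\prod_i|\hat f_i(y_i)|\le\theta^{-u}e^{-\theta^2(Rn/8-2u)/4}=O(e^{-2c_1n}).$$
Consequently,
$$\operatorname{disc}(C,f)\le\Delta:=e^{-c_1n}\qquad(f\in\mathcal F).\tag{13}$$

**Step 2: all rectangles.** Let $S=\prod_iS_i$ have $p:=|S|/q^n\ge\rho^n$. By Lemma 14, write $1_{S_i}=1_{S_i'}+\psi_i$, where $S_i'\in\mathcal H$ and
$$|\psi_i|\le1,\qquad\sum_x\psi_i(x)=0,\qquad\sum_x|\psi_i(x)|\le2|S_i|,\qquad\|\psi_i\|_{U^s}\le\eta.$$
Then $|C\cap S|/|C|=\sum_{J\subseteq[n]}\Theta_J$, where
$$\Theta_J=\mathbb E_{c\in C}\prod_{i\in J}\psi_i(c_i)\prod_{i\notin J}1_{S_i'}(c_i).$$

By (13), $|\Theta_\emptyset-p|\le\Delta p$.

Suppose $0<|J|\le\gamma n$. Expand each $\psi_i$ as a combination of indicators of singletons, and apply (13) to each resulting rectangle. The main terms cancel because $\sum_x\psi_i(x)=0$. The errors give $|\Theta_J|\le2^{|J|}\Delta p$.

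Suppose $|J|>\gamma n$. Partition $[n]$ into blocks $I_0,I_1,\dots,I_s$ of size at most $\lceil\gamma n\rceil$, with $I_0\subseteq J$ and $|I_0|=\lceil\gamma n\rceil$. Let $F_j$ be the product of the factors of $\Theta_J$ indexed by $I_j$, so $|F_j|\le1$. For $j\ge1$, let $C_j$ be the subcode of $C$ vanishing on $I_j$. The dual distance exceeds $|I_0\cup I_j|$, so $C_j$ projects onto $\mathbb F_q^{I_0}$.

In $\Theta_J$, replace $c$ by $c+v_1+\dots+v_s$, with independent uniform $v_j\in C_j$. For $j\ge1$, the factor $F_j$ does not depend on $v_j$. One application of Cauchy–Schwarz for each $v_j$ removes $F_1,\dots,F_s$ and gives
$$|\Theta_J|^{2^s}\le\mathbb E_{c}\,\mathbb E_{v_j^0,v_j^1\in C_j}\prod_{\omega\in\{0,1\}^s}F_0\Bigl(c+\sum_jv_j^{\omega_j}\Bigr)=\prod_{i\in I_0}\|\psi_i\|_{U^s}^{2^s}.$$
Thus $|\Theta_J|\le\eta^{\gamma n}\le4^{-n}p$.

Summing over $J$, the relative error is at most
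$$\Delta\sum_{j\le\gamma n}\binom nj2^j+2^{-n}\le e^{-c_1n/2}+2^{-n}\le e^{-c_1n/3}.$$
Every translate of $S$ is a rectangle of the same size, so this bounds $\operatorname{disc}(C,S)$. ∎

## 6. Lower bounds

**Proposition 15.** For each $q$ there is $c>0$ with the following property. For all $b\ge1$ and $0<\tau,\delta\le c$, there are $n$ and $S\subseteq\mathbb F_q^n$ with
$$|S|/q^b\ge c\,(b+1/\delta)/\tau^2$$
such that a uniform subspace $C$ of codimension $b$ has $\operatorname{disc}(C,S)>\tau$ with probability greater than $\delta$.

*Proof.* It suffices to give one example for each summand.

*The term $b/\tau^2$.* This is the balls-and-bins obstruction noted in [DD]. Let $S$ consist of $\mu q^b$ linearly independent vectors. A uniform linear map to $\mathbb F_q^b$ sends them to independent uniform bins. The map is surjective with probability tending to $1$ as $n\to\infty$, and then its kernel is a uniform subspace of codimension $b$.

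For $\tau\le1/2$ and $\mu\ge1$, the standard lower bound on binomial tails shows that a given bin has load above $(1+\tau)\mu$ with probability at least $ae^{-\tau^2\mu/a}$, for an absolute constant $a>0$. For $\mu=\lfloor ab\ln2/\tau^2\rfloor$ this is at least $aq^{-b}$. Bin loads are negatively associated, so some bin is overloaded with probability at least $1-e^{-a}$.

*The term $1/(\delta\tau^2)$.* Put $s=\lfloor1/(4\tau^2)\rfloor$. For $j\ge0$ and large $m$, let
$$S=\{e_1,\dots,e_s\}\times\mathbb F_q^{b+j}\subseteq\mathbb F_q^m\times\mathbb F_q^{b+j}.$$
Its load is $sq^j$.

Count the one-dimensional subspaces of $\mathbb F_q^m\times\{0\}$ contained in $C^\perp$. The mean of this count tends to $q^{-j}(1-q^{-b})/(q-1)\ge q^{-j-1}$, and its variance is at most its mean. So the count is positive with probability at least $q^{-j-1}/2$.

Given this event, a random nonzero vector $(y,0)$ of $C^\perp$ has $y$ uniform in $\mathbb F_q^m\setminus\{0\}$, by symmetry. As $m\to\infty$, the coefficient $\hat f_S(y,0)$ becomes the average of $s$ independent mean-zero roots of unity. This average has second absolute moment $1/s$ and fourth absolute moment at most $3/s^2$. By Paley–Zygmund, $|\hat f_S(y,0)|>1/(2\sqrt s)\ge\tau$ with probability at least $1/6$.

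By (1), the failure probability is at least $q^{-j-1}/12$. Take the largest $j$ for which this exceeds $\delta$. Then $sq^j=\Omega_q(1/(\delta\tau^2))$. ∎

**The field size in Theorem 3.** Let $q$ be an odd prime and let $C\ne\mathbb F_q^n$ be any linear code. Choose $0\ne y\in C^\perp$. Put $S_i=\{0,1/y_i\}$ if $y_i\ne0$, and $S_i=\{0,1\}$ otherwise. By (1),
$$\operatorname{disc}(C,S)\ge\cos(\pi/q)^n=e^{-O(n/q^2)}.$$
So discrepancy $o(1)$ for $\ell=2$ requires $q=o(\sqrt n)$. For fixed $q$, these rectangles form an $\alpha$-concentrated family of size $e^{O(n)}$. Hence a term $e^{-O(n)}$ is also necessary in Theorem 2.

**The other parts of Theorem 2.** Suppose $\alpha>q^{-(1-\beta)/2}$, and let $C$ have dimension $k$, with $n-k=\Omega(n)$ and $\mu=q^{k-\beta n}\ge n$.

First, form $S$ by including each point independently with probability $2q^{-\beta n}$. By Bernstein's inequality, with high probability $f_S\le q^{\beta n}$ and its nontrivial Fourier coefficients are $O(\sqrt{n/|S|})\le\alpha^n$. The coset loads are $q^{n-k}$ independent binomial variables of mean $2\mu$. So with high probability the discrepancy is $\Omega(\sqrt{n/\mu})$.

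Second, fix $j\le\min\{k,(1-\beta)n/2\}$. For each $j$-dimensional subspace $W$, consider
$$f=1+(q^{\beta n}-1)(1_W-q^{j-n}).$$
These functions form a family $\mathcal F$ of at most $q^{jn}$ densities. They are $\alpha$-concentrated and bounded by $q^{\beta n}$. Choosing $W\subseteq C$ gives, for large $n$,
$$\operatorname{disc}(C,f)\ge\frac{q^j}{4\mu}\ge\frac{|\mathcal F|^{1/n}}{4\mu}.$$
Thus the load must grow at least as a power of $|\mathcal F|^{1/n}$.

## References

[A] D. Altman, *On Szemerédi's theorem with differences from a random set*, Acta Arith. 195 (2020).

[BC] B. Bukh and T.-W. Chao, *Sharp density bounds on the finite field Kakeya problem*, Discrete Analysis (2021).

[D+] D. Doron, T. Leonov, J. Mosheiff, H. Navas, N. Resch and J. Ribeiro, *Discrepancy for random linear codes*, arXiv:2606.24471.

[DD] M. Dhar and Z. Dvir, *Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds*, TheoretiCS 3 (2024).

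[DKSS] Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, SIAM J. Comput. 42 (2013).

[DMRR] D. Doron, J. Mosheiff, N. Resch and J. Ribeiro, *List-recovery of random linear codes over small fields*, RANDOM 2025.

[E] J. Edmonds, *Minimum partition of a matroid into independent subsets*, and *Lehman's switching game and a theorem of Tutte and Nash-Williams*, J. Res. Nat. Bur. Standards 69B (1965).

[FRR] B. Felszeghy, B. Ráth and L. Rónyai, *The lex game and some applications*, J. Symbolic Comput. 41 (2006).

[GHK] V. Guruswami, J. Håstad and S. Kopparty, *On the list-decodability of random linear codes*, IEEE Trans. Inform. Theory 57 (2011).

[GTZ] B. Green, T. Tao and T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).

[HMSY] Hwang, Maji, Shkredov and Ye, preprint (2026), as described in [SW].

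[KLSS] S. Kopparty, V. Lev, S. Saraf and M. Sudan, *Kakeya-type sets in finite vector spaces*, J. Algebraic Combin. 34 (2011).

[KM] Kumar and Mon, preprint on list decoding, linear hashing and Furstenberg sets (2026), as described in [L] and [YZ].

[L] B. Lund, *Two-sided linear hashing and quadratic density bounds for smooth lattice coverings*, arXiv:2609.20351.

[P] J. M. Pollard, *A generalisation of the theorem of Cauchy and Davenport*, J. London Math. Soc. (2) 8 (1974).

[SW] Y. Sun and M. Wootters, *Improved local leakage resilience of Shamir secret sharing and worst-case optimal polynomial intersection*, arXiv:2610.12357.

[YZ] C. Yuan and R. Zhu, *List size bounds for random linear codes: list decoding and average radius list decoding*, arXiv:2609.01070.
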